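\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\swapnumbers
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\eps}{\epsilon}

\title{A Necessary and Sufficient Condition on the Coefficients for the Caffarelli Alternative in Measure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}\noindent
We determine for which uniformly elliptic operators with measurable coefficients, in nondivergence or divergence form, the obstacle problem obeys the Caffarelli alternative in measure. Blank and Teka, and Blank and Hao, showed that VMO coefficients suffice. The exact condition is a weaker one, which we call vanishing potential oscillation. It implies the alternative, and the alternative implies it on an open set of full measure. It admits coefficients which take only two values and take both in every ball. In nondivergence form we also prove a converse to Caffarelli's $C^{1,\alpha}$ theorem: on the same open set, the density of the zero set tends to $1/2$ at the rate $r^\alpha$ if and only if the coefficients are $C^\alpha$.
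\end{abstract}

\section{Introduction}

We consider nonnegative solutions of
\begin{equation}\label{OP}
Lw=\chi_{\{w>0\}},\qquad\text{where}\quad L=a^{ij}D_{ij}\quad\text{or}\quad L=D_i(a^{ij}D_j).
\end{equation}
The matrix $a=(a^{ij})$ is symmetric and measurable on $\R^n$, $n\ge2$, and
\begin{equation}\label{ell}
\lambda I\le a\le\lambda^{-1}I .
\end{equation}
In nondivergence form, solutions are understood as limits of solutions for smooth coefficients. They are the usual strong solutions when $a\in\mathrm{VMO}$. (See Section 3.) We write
\[
\Lambda(w):=\{w=0\},\qquad FB(w):=\partial\{w>0\},\qquad
\Theta_w(x,r):=\frac{|\Lambda(w)\cap B_r(x)|}{|B_r|}.
\]

For the Laplacian, Caffarelli \cite{C1,C2} proved that at a free boundary point either the zero set has density $0$, or the free boundary is locally a smooth graph. His theorem is uniform: a little density at one small scale forces regularity at all smaller scales, with constants independent of the solution. Later work extended parts of this picture to rougher data. Blank \cite{B} treated continuous and Dini right hand sides. Blank and Teka \cite{BT} proved an alternative in measure for nondivergence operators with VMO coefficients. Blank and Hao \cite{BH2} did so in divergence form, and showed that the regular set is Reifenberg vanishing. For Sobolev and H\"older coefficients in divergence form, see \cite{FGS,AF}.

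All of these results give sufficient conditions on the operator. Here we find a condition which is also necessary. We use the following uniform, two-sided version of the alternative.

\begin{definition}[The Alternative]\label{CA}
The operator $L$ satisfies the \emph{alternative} on an open set $U$ if for every compact $K\subset U$ and every $\eps>0$ there is a $\tau\in(0,1)$ with the following property. If $x\in K$, $t\le\tau$, $w$ solves \eqref{OP} in $B_{t/\tau}(x)$, $x\in FB(w)$, and $\Theta_w(x,t)\ge\eps$, then
\[
|\Theta_w(x,r)-\tfrac12|\le\eps\qquad\text{for all } r\le\tau t .
\]
It satisfies the alternative \emph{with rate} $\alpha$ if the left side is also at most $C(r/t)^\alpha$, where $C$ depends only on $L$, $K$ and $\eps$.
\end{definition}

\begin{definition}[Potential Oscillation]\label{VPO}
Given a ball $B_r(x)$, a constant symmetric matrix $A$, and a polynomial $q$ of degree at most two, let $u_q$ solve
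\[
Lu_q=A^{ij}D_{ij}q\ \text{ in }B_r(x),\qquad u_q=q\ \text{ on }\partial B_r(x).
\]
We set
\[
\omega(x,r;A):=\sup_{q\neq0}\frac{\sup_{B_r(x)}|u_q-q|}{\sup_{B_r(x)}|q|},\qquad
\omega(x,r):=\min_A\omega(x,r;A).
\]
We say that $L$ has \emph{vanishing potential oscillation} on $U$, and write $L\in\mathrm{VPO}(U)$, if $\omega(x,r)\to0$ as $r\to0$, locally uniformly for $x\in U$.
\end{definition}

In nondivergence form $L(u_q-q)=(A^{ij}-a^{ij})D_{ij}q$. Thus $\omega$ measures the Green potential of $a-A$, whereas VMO measures the average of $|a-A|$. So VMO implies VPO, but VPO allows cancellation.

\begin{theorem}[Characterization]\label{main}
Let $L$ be of either form, and let
\[
U':=\{x\in U:\ \liminf_{r\to0}\omega(x,r)=0\}.
\]
This set contains every Lebesgue point of $a$ in $U$.
\begin{itemize}
\item[a.] If $L\in\mathrm{VPO}(U)$, then $L$ satisfies the alternative on $U$. For every solution in $U$, the zero set has density $0$ or $1/2$ at each free boundary point, and the points of density $1/2$ form a relatively open, Reifenberg vanishing set.
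\item[b.] If $L$ satisfies the alternative on $U$, then $U'$ is open and $L\in\mathrm{VPO}(U')$.
\item[c.] There is an $\eta_0(n,\lambda)>0$ with the following property. Suppose $\omega(x,r)\le\eta_0$ for all $x\in U$ and all $r$ below some $r_0>0$, as happens when $a$ has small BMO norm. Then $L$ satisfies the alternative on $U$ if and only if $L\in\mathrm{VPO}(U)$.
\end{itemize}
\end{theorem}

In particular, the alternative holds near a Lebesgue point of the coefficients if and only if $L$ is VPO near that point. A power rate leaves no room for cancellation:

\begin{theorem}[Converse to Caffarelli's Theorem]\label{holder}
Let $L=a^{ij}D_{ij}$ and $0<\alpha<1$.
\begin{itemize}
\item[a.] If $a\in C^\alpha_{loc}(U)$, then $L$ satisfies the alternative with rate $\alpha$ on $U$.
\item[b.] If $L$ satisfies the alternative with rate $\alpha$ on $U$, then $a\in C^\alpha_{loc}(U')$ after a change on a null set.
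\end{itemize}
\end{theorem}

Uniform $C^{1,\alpha}$ estimates at regular points give the rate $\alpha$. Such estimates therefore force measurable coefficients to be $C^\alpha$ on $U'$, with no loss in the exponent. Finally, we show that Theorem \ref{main} cannot be simplified in either of the two obvious ways.

\begin{theorem}[Counter-Examples]\label{examples}\
\begin{itemize}
\item[a.] There is a nondivergence operator in $\mathrm{VPO}(\R^n)$ whose matrix takes only the values $I$ and $I/2$, and is not in VMO on any ball.
\item[b.] There is a divergence form operator which satisfies the alternative on $U=\R^2$ and has $U'=\R^2\setminus\{0\}$.
\end{itemize}
\end{theorem}

We do not know whether $U'\ne U$ can occur under the alternative in nondivergence form. Our converse statements use both the uniformity in $w$ and the two-sided bound in Definition \ref{CA}. We make no claim about a converse to the lower bound alone, which is the inequality displayed in the strong form of \cite{BT}.

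The converse statements are the main contribution. They are in the spirit of the two-way theorems of Kenig and Toro \cite{KT} for harmonic measure, but here it is the operator which is recovered. Sufficiency follows the perturbation scheme of \cite{B,BT,BH2}, with convergence of coefficients replaced by convergence of solutions. Closeness of this weak kind was used by Aleksanyan and Kuusi \cite{AK} to get large scale flatness in homogenization.

Section 2 collects background, and Section 3 sets up a compact class of operators. Section 4 proves sufficiency. Section 5 contains a rigidity theorem: if ordered families of global solutions have all half-spaces as their zero sets, then the operator has constant coefficients. In Section 6 we use a degree argument to pass a flat free boundary through every point, at every scale, in every direction. Every blowup of $L$ then falls under the rigidity theorem. Section 7 proves Theorem \ref{holder} through a quantitative form of rigidity, and Section 8 gives the counter-examples.

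\section{Notation, Conventions, and Background}

A constant is \emph{universal} if it depends only on $n$ and $\lambda$. We write $\|u\|_D:=\sup_D|u|$ and $A:D^2u:=A^{ij}D_{ij}u$. The space of polynomials of degree at most two is $\PP$, and $d_H$ is the distance to a hyperplane $H$. Free boundaries are taken relative to the domain of the solution.

\begin{definition}[Flatness]
We call $w$ \emph{$\delta$-flat at $(x,r)$ with normal $\nu\in S^{n-1}$} if $x\in FB(w)$ and, for $y\in B_r(x)$,
\[
w(y)=0\ \text{ if }(y-x)\cdot\nu<-\delta r,\qquad w(y)>0\ \text{ if }(y-x)\cdot\nu>\delta r .
\]
A subset of $FB(w)$ is \emph{Reifenberg vanishing} if $w$ is $o(1)$-flat at $(x,r)$ as $r\to0$, locally uniformly for $x$ in that subset.
\end{definition}

Flatness gives $|\Theta_w(x,r)-\frac12|\le C_n\delta$. If $w$ is also $\delta'$-flat at $(x,r')$ with normal $\nu'$, and $r\le r'\le 2r$, then $|\nu-\nu'|\le C(\delta+\delta')$.

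A \emph{smooth operator} is an operator of either form whose coefficients are smooth and satisfy \eqref{ell}. The following estimates for smooth operators are classical and have universal constants. In them, $D$ is a ball or half-ball of radius $r$.
\begin{itemize}
\item[(E1)] The maximum principle holds, and $\|u\|_D\le\|u\|_{\partial D}+Cr\|Lu\|_{L^n(D)}$. In divergence form, if $Lu=\operatorname{div}F$ and $u=0$ on $\partial D$, then $\|u\|_D\le Cr^{1/2}\|F\|_{L^{2n}(D)}$. (\cite[Theorems 8.16 and 9.1]{GT}.)
\item[(E2)] Harnack's inequality holds. Bounds on $u$ and $Lu$ give an interior H\"older estimate. They also give a modulus of continuity at each point of $\partial D$, in terms of that of the nearby boundary data. (\cite[Chapters 8 and 9]{GT}.)
\item[(E3)] If $u,v>0$ are $L$-harmonic in a half-ball $B_{2r}^+$ and vanish continuously on its flat side, then $\sup_{B_r^+}u/v\le C\inf_{B_r^+}u/v$. (\cite{CFMS,Ba}.)
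\item[(E4)] The solution of $L\zeta=-1$ in $B_r(x)$ with zero boundary data has $cr^2\le\zeta(x)\le Cr^2$. (Use a quadratic barrier in nondivergence form, and see \cite[Section 3]{BH1} in divergence form.)
\item[(E5)] Equation \eqref{OP} is solvable in a ball with any continuous nonnegative data. Let $w$ be a solution in $B_{2r}(x)$. If $w(x)=0$, then $\|w\|_{B_r(x)}\le Cr^2$. If $x\in\overline{\{w>0\}}$, then $\|w\|_{B_r(x)}\ge cr^2$. (\cite[Sections 3 and 4]{BT}, \cite{BH1}.)
\end{itemize}
We refer to the two bounds in (E5) as \emph{quadratic growth} and \emph{nondegeneracy}.

We use Caffarelli's theorem in the form below. It follows from the statements quoted in \cite[Section 2]{BT} by a linear change of variables, because a lower bound on density gives a lower bound on minimum diameter.

\begin{theorem}[Caffarelli \cite{C1,C2}]\label{caff}
Let $A$ be a constant matrix with universal ellipticity bounds. For $\eps,\delta>0$ there are $M_*(\eps)\ge2$ and $\rho_*(\eps,\delta)\in(0,1)$ with the following property. If $w$ solves \eqref{OP} for $A:D^2$ in $B_{M_*}$, $0\in FB(w)$, and $\Theta_w(0,1)\ge\eps$, then $w$ is $\delta$-flat at $(0,r)$ for all $r\le\rho_*$.
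\end{theorem}

We also need a result on the differences $\Delta_hf(y):=f(y+h)-f(y)$.

\begin{theorem}[Whitney's Inequality \cite{Br}]\label{whit}
If $f$ is continuous on a closed ball and $|\Delta_h^mf|\le\delta$ wherever this is defined, then $f$ is within $C(n,m)\delta$ of a polynomial of degree less than $m$.
\end{theorem}

\section{Existence Theory and Compactness}

For a smooth operator, let $S_D(g,c)$ be the solution of $Lu=c$ in $D$ with $u=g$ on $\partial D$. Here $D$ is a ball or half-ball, $g$ is continuous, and $c\in\R$. A sequence of smooth operators \emph{converges} if these solutions converge uniformly for every $D$, $g$ and $c$. We call the family of limit maps $S_D$ an \emph{operator}, and we define convergence of operators in the same way. This is a version of $G$-convergence \cite{S}.

The maps $S_D$ are linear. They inherit (E2), (E4), and (E1) for constant right hand sides. For a continuous $u$ on an open set $V$, we write $Lu=c$ if $u=S_B(u,c)$ in every ball $B\subset\subset V$, and $Lu\le c$ if $u\ge S_B(u,c)$ in every such ball. Then $S_D(g,c)$ solves $Lu=c$ in $D$. It is the only solution with boundary data $g$, since Harnack's inequality gives the strong maximum principle. Hence (E3) is inherited as well.

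An \emph{operator with coefficients $a$} is a limit of smooth operators, all of the given form, whose coefficients converge to $a$ almost everywhere. In divergence form this gives the usual weak solutions. In nondivergence form it gives the ``good solutions'' of \cite{CEF}. These may depend on the approximating sequence \cite{N}, and our results hold for every choice. By (E1), a $W^{2,n}_{loc}$ strong solution is a solution for every choice. So by \cite{CFL} there is no ambiguity when $a\in\mathrm{VMO}$.

\emph{Rescaling at $(x,r)$} means replacing $u$ by $r^{-2}u(x+r\,\cdot)$ and transforming the operator accordingly. It preserves the class of operators, and turns $\omega(x,r)$ into $\omega(0,1)$.

\begin{lemma}[Compactness]\label{compact}
Every sequence of operators has a subsequence which converges to an operator.
\end{lemma}

\begin{proof}
List the countably many problems with a rational ball, rational polynomial data, and rational $c$. By (E2) we can choose a subsequence $L_j$ whose solutions converge for each problem on the list. By (E1) they converge for all data on rational balls.

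Now fix any $D,g,c$. The functions $S^j_D(g,c)$ are equicontinuous on $\overline D$. If $v$ is the difference of two subsequential limits, then $v=\lim S^j_B(v,0)$ on every rational ball $B\subset\subset D$. So $v$ obeys the strong maximum principle. It vanishes on $\partial D$, and therefore $v=0$.

Finally, choose smooth operators $L'_j$ whose solutions are within $1/j$ of those of $L_j$ for the first $j$ problems on the list. The same argument, applied to the interlaced sequence, shows that the $L'_j$ have the same limit.
\end{proof}

A \emph{solution} of \eqref{OP} is a continuous $w\ge0$ with $Lw\le1$, and with $Lw=1$ in $\{w>0\}$. Strong and weak solutions are solutions in this sense.

\begin{lemma}[Existence, Comparison, and Stability]\label{stab}
Let $L$ be an operator.
\begin{itemize}
\item[a.] If two solutions in a ball $B$ are continuous on $\overline B$ and satisfy $w\le w'+m$ on $\partial B$, where $m\ge0$, then $w\le w'+m$ in $B$.
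\item[b.] For continuous $g\ge0$ there is exactly one solution in $B$ with data $g$. It is the uniform limit of the solutions with data $g$ for any smooth operators converging to $L$. So solutions satisfy {\rm(E5)} and the continuity estimates in {\rm(E2)}. Moreover $|FB(w)|=0$.
\item[c.] Suppose $L_j\to L$, and solutions $w_j$ for $L_j$ converge locally uniformly to $w$. Then $w$ is a solution for $L$. For large $j$, $w_j$ vanishes on any given compact subset of the interior of $\Lambda(w)$. Limits of points of $\overline{\{w_j>0\}}$ lie in $\overline{\{w>0\}}$, and $\chi_{\{w_j>0\}}\to\chi_{\{w>0\}}$ almost everywhere.
\end{itemize}
\end{lemma}

\begin{proof}
On balls $B'\subset\subset\{w>w'+m\}$ we have $w-w'\le S_{B'}(w-w',0)$. If $w-w'$ had a maximum greater than $m$, Harnack's inequality would make the set of maximum points open. This is impossible, and (a) follows.

The definition of a solution passes to uniform limits. The solutions for smooth operators are equicontinuous, so (a) gives the existence, uniqueness and convergence in (b). By (E5), each small ball centered on $FB(w)$ contains a ball of comparable radius where $w>0$. So $FB(w)$ has no point of density one, and is a null set.

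In (c), the vanishing of $w_j$ and the statement about limit points follow from nondegeneracy. The characteristic functions then converge at every point off $FB(w)$.
\end{proof}

\begin{lemma}[Properties of $\omega$]\label{omega}\
\begin{itemize}
\item[a.] The minimum defining $\omega(x,r)$ is attained, at a universally bounded matrix. It is continuous under convergence of operators.
\item[b.] If $\omega(x,r;A)=0$, then $A$ has universal ellipticity bounds, and $L$ coincides with $A:D^2$ in $B_r(x)$.
\item[c.] If $L$ has coefficients $a$, then $\omega(x,r;A)^{2n}\le C r^{-n}\int_{B_r(x)}|a-A|^{2n}$.
\item[d.] If $B_{r'}(y)\subset B_r(x)$ and $r'\ge r/2$, then
\[
|A-A'|\le C\big(\omega(x,r;A)+\omega(y,r';A')\big).
\]
\end{itemize}
\end{lemma}

\begin{proof}
We may take $B_r(x)=B_1$. Note that $S_B(g,c)=S_B(g,0)-c\zeta$, with $\zeta$ as in (E4). Hence $\omega(0,1;A)\ge c|A|-C$. Since $\PP$ is finite dimensional, $\omega(0,1;A)$ is jointly continuous in $L$ and $A$. This proves (a).

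In (b) we have $Lq=A:D^2q$ for all $q\in\PP$. Taking $q=(y\cdot\nu)^2$ gives
\[
2(A\nu\cdot\nu)\,\zeta(0)=S_{B_1}(q,0)(0).
\]
The right side lies in $[c,1]$ by (E2), so $A$ is elliptic. Now suppose $Lu=c$ and $q\in\PP$ touches $u$ from above at $y$. On a small ball centered at $y$ we have $q-u\ge-(A:D^2q-c)\zeta$, and so $A:D^2q\ge c$. The same reasoning applies from below. Thus $u$ is a viscosity solution, and hence a classical solution, of $A:D^2u=c$.

For a smooth operator, $L(u_q-q)$ equals $(A-a):D^2q$ or $\operatorname{div}((A-a)\nabla q)$. So (c) follows from (E1) by passing to the limit.

For (d), take $\|q\|_{B_1}\le1$. The two functions $u_q$ differ on $B_{r'}(y)$ by at most the sum of the two oscillations. Their difference solves $Lv=(A-A'):D^2q$, and (E4) bounds this constant.
\end{proof}

By (c), $U'$ contains the Lebesgue points of $a$, VMO implies VPO, and a small BMO norm makes $\omega$ small.

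\section{Regularity of the Free Boundary}

\begin{theorem}[Persistence of Flatness]\label{flat}
For $\eps,\delta>0$ there are $M(\eps)\geq 1$, $\rho(\eps,\delta)\in(0,1)$ and $\eta(\eps,\delta)>0$ with the following property. Suppose $\omega(x,s)\le\eta$ for all $s\le Mt$, $w$ is a solution in $B_{Mt}(x)$, $x\in FB(w)$, and $\Theta_w(x,t)\ge\eps$. Then $w$ is $\delta$-flat at $(x,r)$ for all $r\le\rho t$.
\end{theorem}

\begin{proof}
We may assume $\eps\le1/4$ and $C_n\delta\le1/4$. Let $M=4M_*(\eps)$ and $\rho=\rho_*(\eps,\delta/4)/2$. We first treat $r\in[\rho^2t,\rho t]$.

Suppose no $\eta$ works. After rescaling we have operators $L_j$ with $\omega_{L_j}(0,M)\to0$, and solutions $w_j$ which satisfy the hypotheses with $x=0$, $t=1$ but are not $\delta$-flat at $(0,r_j)$. Along a subsequence, $r_j\to r\in[\rho^2,\rho]$, the $L_j$ converge to an operator which has constant coefficients in $B_M$, and $w_j\to w$ in $B_{M/4}$. By Lemma \ref{stab}, $0\in FB(w)$ and $\Theta_w(0,1)\ge\eps$. By Theorem \ref{caff}, $w$ is $\delta/4$-flat at $(0,2r)$. Then Lemma \ref{stab}(c) makes $w_j$ $\delta$-flat at $(0,r_j)$ for large $j$, which is a contradiction.

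In particular $\Theta_w(x,\rho t)\ge1/4\ge\eps$. So the hypotheses hold with $\rho t$ in place of $t$, and we iterate.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(a)]
Apply Theorem \ref{flat} with $C_n\delta\le\eps$. Choose $\tau\le\min(\rho,1/M)$ so that $\omega(x,s)\le\eta$ for $x\in K$ and $s\le M\tau$. This gives the alternative. It follows that positive upper density at a free boundary point implies density $1/2$.

Let $x$ be such a point. For a small fixed $t$ we have $\Theta_w(y,t)\ge1/4$ at all free boundary points $y$ near $x$. By the alternative, $\Theta_w(y,r)\ge1/4$ for all such $y$ and all $r\le\tau t$. For each $\delta$ we may therefore apply Theorem \ref{flat} at all of these points, starting from one sufficiently small radius. This shows that they all have density $1/2$, and that their flatness tends to zero uniformly.
\end{proof}

\section{Rigidity of Half-Space Solutions}

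In this section $L$ is an arbitrary operator. By Harnack's inequality, an entire $L$-harmonic function which is bounded on one side is constant. We need two more facts of Liouville type. The second is well known in related settings \cite{CM}.

\begin{lemma}[Harmonic Functions in a Half-Space]\label{liou}
Let $\Pi$ be an open half-space. Let $\mathcal G$ be the cone of nonnegative $L$-harmonic functions in $\Pi$ which vanish continuously on $\partial\Pi$. Any two nonzero members of $\mathcal G$ are proportional. If $u\in C(\overline\Pi)$ is $L$-harmonic, bounded below, and bounded on $\partial\Pi$, then $u$ differs from a member of $\mathcal G$ by a bounded function.
\end{lemma}

\begin{proof}
Nonzero members $G,G'$ are positive, and (E3) on large half-balls gives $\sup_\Pi G/G'\le C\inf_\Pi G/G'$. Let $\kappa$ be this infimum. If $G-\kappa G'$ were nonzero, the same inequality would fail for the pair $G-\kappa G'$, $G'$.

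Next, we may assume $u\ge0$, and $u\le m$ on $\partial\Pi$. On half-balls $B_R^+$ exhausting $\Pi$, set $G_R=S_{B_R^+}((u-m)_+,0)$. Then $(u-m)_+\le G_R\le u$. By (E2), a subsequence converges to a member of $\mathcal G$ with the same bounds.
\end{proof}

\begin{lemma}[Finite Dimension]\label{finite}
The entire functions of at most quadratic growth with $Lu$ constant form a finite dimensional space.
\end{lemma}

\begin{proof}
It suffices to bound the dimension $d$ of a finite dimensional space $V$ of such functions with $Lu=0$. For $R$ at least some $R_0$, the set $V_R=\{u\in V:\|u\|_{B_R}\le1\}$ is a convex body. By the interior H\"older estimate, $V_{2R}$ is covered by a universal number $N$ of translates of $\frac18V_R$. So $\operatorname{vol}V_{2R}\le N8^{-d}\operatorname{vol}V_R$. Quadratic growth gives $\operatorname{vol}V_R\ge c_VR^{-2d}$. Iterating the first inequality, we get $2^d\le N$.
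\end{proof}

\begin{theorem}[Rigidity]\label{rigid}
Suppose that for every $\nu\in S^{n-1}$ and $s\in\mathbb Q$ there is an entire solution $W_{\nu,s}$ which vanishes on $\{y\cdot\nu\le s\}$ and is positive almost everywhere on $\{y\cdot\nu>s\}$. Suppose also that $W_{\nu,s}$ is nonincreasing in $s$. Then $L$ has constant coefficients. In particular $\omega(0,1)=0$.
\end{theorem}

\begin{proof}
\emph{Step 1: Gluing opposite solutions.} Set
\[
Q_{\nu,s}:=W_{\nu,s}+W_{-\nu,-s}.
\]
By quadratic growth,
\begin{equation}\label{Qgrowth}
0\le Q_{\nu,s}\le C(y\cdot\nu-s)^2 .
\end{equation}
In any ball, approximate the two summands by solutions $w_k^\pm$ for smooth operators $L_k\to L$. By Lemma \ref{stab}(c), $L_k(w_k^++w_k^-)\to1$ boundedly and almost everywhere. So (E1) gives $LQ_{\nu,s}=1$ in $\R^n$.

\emph{Step 2: $Q_{\nu,s}$ depends only on $y\cdot\nu$.} Fix $\nu$. For $s<s'$ let $\ell_{s,s'}=Q_{\nu,s}-Q_{\nu,s'}$. This function is $L$-harmonic, and it is bounded on each slab $\{|y\cdot\nu|\le R\}$. The ordering gives
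\begin{equation}\label{signs}
\ell_{s,s'}\ge0\ \text{ on }\{y\cdot\nu\ge s'\},\qquad \ell_{s,s'}\le0\ \text{ on }\{y\cdot\nu\le s\}.
\end{equation}

We claim that it is not constant. Otherwise it is zero, and $W=W_{\nu,s}$ vanishes on both sides of the slab $\{s<y\cdot\nu<s'\}$. Let $m\in(0,\infty)$ be the supremum of $W$ in this slab. If $y$ is in the slab and $W(y)\ge m/2$, then quadratic growth gives $W>0$ on $B_{c\sqrt m}(y)$. That ball thus lies in the slab, and (E4) gives $m\ge W(y)+c'm$. This is false when $W(y)$ is close to $m$.

Apply Lemma \ref{liou} to $\ell_{s,s'}$ on $\{y\cdot\nu>0\}$ and to $-\ell_{s,s'}$ on $\{y\cdot\nu<0\}$. Both members of $\mathcal G$ that we obtain are nonzero, because $\ell_{s,s'}$ is unbounded above and below. So for some $\kappa>0$ the function $\ell_{s,s'}-\kappa\ell_{0,1}$ is bounded on the first half-space. On the second it is a multiple of a nonnegative function plus a bounded function. It is therefore bounded on one side in $\R^n$, and
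\[
\ell_{s,s'}=\kappa\ell_{0,1}+\text{constant}.
\]

If $y\cdot\nu<z\cdot\nu$, choose $s<s'$ between these two numbers. Then \eqref{signs} gives $\ell_{0,1}(y)\le\ell_{0,1}(z)$. By continuity $\ell_{0,1}$, and with it every $\ell_{s,s'}$, depends only on $y\cdot\nu$. On the hyperplane $\{y\cdot\nu=s'\}$ we have $Q_{\nu,s}=Q_{\nu,s}-Q_{\nu,s'}$, which is constant there. This holds for all rational $s'$, and Step 2 follows.

\emph{Step 3: The $Q_{\nu,s}$ are polynomials.} We use the classical independence of functions of one linear form. Suppose $\sum_{i=1}^m\psi_i(y\cdot\nu_i)=0$, where the $\psi_i$ are continuous and no two $\nu_i$ are parallel. Given $h\in\R$, choose $h_i\perp\nu_i$ with $h_i\cdot\nu_1=h$ for $i\ge2$. Applying $\Delta_{h_2}\cdots\Delta_{h_m}$ gives $\Delta_h^{m-1}\psi_1=0$. So $\psi_1$ is a polynomial, and likewise so is each $\psi_i$.

Thus, for fixed $s$, non-polynomial functions $Q_{\nu,s}$ with non-parallel directions are linearly independent. By Lemma \ref{finite}, $Q_{\nu,0}$ and $Q_{\nu,1}$ are polynomials for all but finitely many $\nu$. By \eqref{Qgrowth} they are then positive multiples of $(y\cdot\nu)^2$ and $(y\cdot\nu-1)^2$.

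These functions and the constants span $\PP$. So $Lq$ is a constant $c(q)$ for each $q\in\PP$. If $q$ is affine, (E4) on $B_R$ gives $|c(q)|R^2\le C_qR$ for large $R$, and so $c(q)=0$. Hence $c(q)=A:D^2q$ for some $A$, and Lemma \ref{omega}(b) completes the proof.
\end{proof}

\section{Necessity of Vanishing Potential Oscillation}

We first turn information about density into flatness. The next lemma uses no equation. For related results, which derive $C^{1,\alpha}$ regularity from Carleson's $\varepsilon$-function, see \cite{Ca,TW}.

\begin{lemma}[Density Improves Flatness]\label{dens}
Given $\gamma\in(0,1)$, there are $\rho,\delta_0\in(0,1/8)$ and $C_0$, depending on $n$ and $\gamma$, with the following property. Let $\delta,\eta\le\delta_0$. Suppose $w$ is $\delta$-flat at $(0,1)$ and
\[
|\Theta_w(x,s)-\tfrac12|\le\eta\qquad\text{for }x\in FB(w)\cap B_{1/2},\ \ \tfrac18\le s\le\tfrac14 .
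\]
Then $w$ is $(\rho^\gamma\delta+C_0\eta)$-flat at $(0,\rho)$.
\end{lemma}

\begin{proof}
Let the normal be $e_n$, and write $y=(y',y_n)$. For $|y'|<3/4$ set
\[
g(y'):=\int_{-\delta}^\delta\chi_{\Lambda(w)}(y',y_n)\,dy_n-\delta ,
\]
so that $|g|\le\delta$. Fix a smooth, radially nonincreasing $\psi$ which is constant on $B_{1/8}$, is supported in $B_{1/4}$, and has $\int\psi(y',0)\,dy'=1$. It is a superposition of the functions $\chi_{B_s}$ with $1/8\le s\le1/4$. So for $x\in FB(w)\cap B_{1/2}$,
\[
\int\psi(y-x)\big(\chi_{\Lambda(w)}(y)-\chi_{\{y_n<x_n\}}\big)\,dy=O(\eta).
\]
The integrand vanishes unless $|y_n|\le\delta$. There $\psi(y-x)=\psi(y'-x',0)+O(\delta^2)$, since $\psi$ is even in the last variable. Integrating in $y_n$ gives
\[
x_n=G(x')+O(\eta+\delta^3),\qquad G:=\psi(\cdot,0)*g .
\]
We have $\|G\|_{C^2}\le C\delta$, and the formula applies to $x=0$. Hence
\[
|x_n-\nabla G(0)\cdot x'|\le C(\delta\rho^2+\delta^3+\eta)\qquad\text{on }FB(w)\cap B_\rho .
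\]
Choose $\rho$ with $C\rho\le\rho^\gamma/2$, and then $\delta_0$ with $C\delta_0^2\le\rho^{1+\gamma}/2$. The two parts of $B_\rho$ outside this strip are connected and miss $FB(w)$. For small $\delta_0$ they contain the points $\pm\rho e_n/2$, at which $w$ is positive and zero respectively. The lemma follows.
\end{proof}

\begin{lemma}[A Sweeping Family]\label{family}
For $\sigma\in(0,1/8)$ there is an $\eta_1(\sigma)>0$ with the following property. If $\omega(0,4)\le\eta_1$, then there are solutions $w_{e,t}$ in $B_4$, for $e\in S^{n-1}$ and $|t|\le1$, which depend continuously on $(e,t)$ in the uniform norm, are nonincreasing in $t$, and satisfy
\begin{equation}\label{sweep}
w_{e,t}=0\ \text{ on }B_3\cap\{y\cdot e\le t-\sigma\},\qquad
w_{e,t}>0\ \text{ on }B_3\cap\{y\cdot e\ge t+\sigma\}.
\end{equation}
\end{lemma}

\begin{proof}
Let $A$ attain $\omega(0,4)$. By compactness and Lemma \ref{omega}(b), $A$ is uniformly positive definite when $\eta_1$ is small. Give $w_{e,t}$ the boundary values of $(y\cdot e-t)_+^2/(2Ae\cdot e)$. Continuity and monotonicity follow from Lemma \ref{stab}(a).

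Along any sequence with $\omega(0,4)\to0$, a subsequence of the operators and of the $A,e,t$ converges. By uniqueness, $w_{e,t}$ then converges to the corresponding function $(y\cdot e-t)_+^2/(2Ae\cdot e)$. So \eqref{sweep} follows from Lemma \ref{stab}(c).
\end{proof}

\begin{lemma}[Uniform Flatness of the Family]\label{unif}
Suppose $L$ satisfies the alternative on $U$ and $x_0\in U$. Assume either that $x_0\in U'$, or that the smallness hypothesis of Theorem \ref{main}(c) holds. Let $\theta_0>0$ be a given constant depending only on $n$. After rescaling at $(x_0,R)$ for a suitable $R$, there is a family as in Lemma \ref{family}, with $2\sigma\le\theta_0$, such that:
\begin{quote}
each member is $\theta(r)$-flat at $(x,r)$, for all of its free boundary points $x\in B_1$ and all $r\le1$.
\end{quote}
Here $\theta\le\theta_0$ and $\theta(r)\to0$ as $r\to0$. If $x_0\in U'$ and the alternative has rate $\alpha$, we may take $\theta(r)\le Cr^\alpha$.
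\end{lemma}

\begin{proof}
Take $\gamma=1/2$, or $\gamma\in(\alpha,1)$ if a rate is given. Let $\eps_0\le1/4$ be small in terms of $n$ and $\gamma$. We first arrange that every member $w$ satisfies
\begin{equation}\label{allscales}
|\Theta_w(y,r)-\tfrac12|\le\eps_0\qquad\text{for }y\in FB(w)\cap B_2,\ r\le1 .
\end{equation}
By \eqref{sweep}, $w$ is $(2\sigma/r)$-flat at such $(y,r)$. So \eqref{allscales} holds for $r\ge2C_n\sigma/\eps_0$.

Let $K\subset U$ be a closed ball centered at $x_0$. If $x_0\in U'$, take $\tau=\tau(K,\eps_0)$ from Definition \ref{CA}, and then $\sigma$ with $2C_n\sigma/\eps_0\le\tau^2$. Next take $R\le1$ with $B_{2R}(x_0)\subset K$ and $\omega(x_0,4R)\le\eta_1(\sigma)$. After rescaling, the alternative applies on $B_2$ with the same $\tau$. Using it with $t=\tau$ gives \eqref{allscales} for the remaining radii $r\le\tau^2$.

Under the smallness hypothesis, use Theorem \ref{flat} instead, with $\eps=1/4$, $\delta=\eps_0/C_n$ and $t=1/M$. It gives \eqref{allscales} for $r\le\rho/M$, provided $2C_n\sigma/\eps_0\le\rho/M$. Here $\sigma$ is universal, and we define $\eta_0:=\min(\eta,\eta_1(\sigma))$.

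Let $d(r)$ be the supremum of the left side of \eqref{allscales} over all members, all $y$, and all radii at most $r$. All of these densities are at least $1/4$. So the alternative applies to them for every $\eps\le1/4$, and $d(r)\to0$. If it has rate $\alpha$, then $d(r)\le Cr^\alpha$.

Now let $\rho$ be as in Lemma \ref{dens}. By induction, each member is $\beta_k$-flat at $(x,\rho^k)$, where
\[
\beta_0=2\sigma,\qquad\beta_{k+1}=\rho^\gamma\beta_k+C_0d(\rho^k).
\]
Indeed $\beta_k\le2\sigma+C_0\eps_0/(1-\rho^\gamma)$, which is at most $\min(\delta_0,\rho\theta_0)$ for small $\eps_0$. We have $\beta_k\to0$, and $\beta_k\le C\rho^{k\alpha}$ if there is a rate. Intermediate radii cost a factor $1/\rho$.
\end{proof}

The normal of a member may rotate without limit as the scale decreases. Nevertheless no direction is lost.

\begin{lemma}[Every Direction Occurs]\label{degree}
Take the family of Lemma \ref{unif}, with $\theta_0$ small, and let $x\in B_{1/2}$.
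\begin{itemize}
\item[a.] For each $e$ there is a $t$ with $x\in FB(w_{e,t})$.
\item[b.] For each $r\le1$ and $\nu\in S^{n-1}$, some member is $C\theta(r)$-flat at $(x,r)$ with normal $\nu$.
\end{itemize}
\end{lemma}

\begin{proof}
The set $Z=\{(e,t):x\in FB(w_{e,t})\}$ is compact by Lemma \ref{stab}(c). By \eqref{sweep}, $w_{e,-1}(x)>0=w_{e,1}(x)$. So for small $\kappa>0$ the equation
\[
w_{e,t}(x)=\kappa(t+2)
\]
has exactly one solution $t=t_\kappa(e)$, and $t_\kappa$ is continuous. On the graph of $t_\kappa$ we have $0<w_{e,t}(x)\le3\kappa$. By Lemma \ref{stab}(c), all limit points of these graphs as $\kappa\to0$ lie in $Z$. This proves (a).

For (b), consider the moment
\[
m(e,t,s):=s^{-n-1}\int_{B_s(x)\cap\{w_{e,t}>0\}}(y-x)\,dy ,
\]
which is continuous by Lemma \ref{stab}(c). If $w_{e,t}$ is $\delta$-flat at $(x,s)$ with normal $\nu'$, then
\begin{equation}\label{moment}
|m(e,t,s)-c_n\nu'|\le C\delta ,
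\end{equation}
where $c_n>0$. So $|m|\ge c_n/2$ on $Z\times[r,1]$. By \eqref{sweep}, we also have $m(e,t,1)\cdot e\ge c_n/2$ on $Z$.

For small $\kappa$ it follows that $m(e,t_\kappa(e),s)\ne0$ for $s\in[r,1]$, and that $m(e,t_\kappa(e),1)\cdot e>0$. Thus $m/|m|$ is a homotopy of maps of $S^{n-1}$, of degree one at $s=1$. It is therefore onto at $s=r$. Letting $\kappa\to0$, we find $(e,t)\in Z$ for which $m(e,t,r)$ has direction $\nu$. By \eqref{moment}, the normal of $w_{e,t}$ at $(x,r)$ is within $C\theta(r)$ of $\nu$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(b) and (c)]
It suffices to show, in the coordinates of Lemma \ref{unif}, that $\omega(x,r)\to0$ uniformly on $B_{1/4}$. Suppose instead that $\omega(x_j,r_j)\ge\eps$ with $x_j\in B_{1/4}$ and $r_j\to0$. We may assume that the rescalings of $L$ at $(x_j,r_j)$ converge to an operator $L_\infty$. Then $\omega_{L_\infty}(0,1)\ge\eps$.

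Fix $\nu$. By Lemma \ref{degree}(b), some member $w_{e_j,t_j(0)}$ is $C\theta(r_j)$-flat at $(x_j,r_j)$ with normal $\nu$. For each rational $s\neq0$ and large $j$, Lemma \ref{degree}(a) gives a $t_j(s)$ with
\[
x_j+r_js\nu\in FB(w_{e_j,t_j(s)}).
\]
Rescale these members at $(x_j,r_j)$. By quadratic growth, a diagonal subsequence converges for every $s$ to an entire solution $W_{\nu,s}$ for $L_\infty$.

For each $R$, the rescaled members are $\theta(Rr_j)$-flat at $(s\nu,R)$. So there is a half-space $\Pi_s$, with $s\nu\in\partial\Pi_s$, such that $W_{\nu,s}$ vanishes off $\Pi_s$ and is positive almost everywhere in it. Our first choice gives $\Pi_0=\{y\cdot\nu>0\}$.

Any two members with the same $e_j$ are ordered. Hence any two of the $W_{\nu,s}$ are ordered, and the $\Pi_s$ are nested. Nested half-spaces are parallel. Therefore $\Pi_s=\{y\cdot\nu>s\}$, and $W_{\nu,s}$ is nonincreasing in $s$. Since $\nu$ was arbitrary, Theorem \ref{rigid} gives $\omega_{L_\infty}(0,1)=0$, which is a contradiction.
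\end{proof}

\section{Rates of Convergence and H\"older Coefficients}

Throughout this section $L=a^{ij}D_{ij}$, so affine functions are $L$-harmonic.

Part (a) of Theorem \ref{holder} is of a familiar kind; compare \cite{C1,B,M}. We include a proof because we need the exact exponent. For continuous $a$ and $x\in FB(w)$, let
\[
\EE(x,r):=\inf_\ell r^{-2}\|w-\ell_+^2\|_{B_r(x)},
\]
where $\ell$ runs over the affine functions with $2a(x)\nabla\ell\cdot\nabla\ell=1$.

\begin{lemma}[Improvement of Flatness]\label{iof}
There are $\rho,\eps_0,\kappa\in(0,1)$, depending on $n,\lambda,\alpha$, such that
\[
\EE(x,r)\le\eps\le\eps_0\quad\text{and}\quad\operatorname*{osc}_{B_r(x)}a\le\kappa\eps
\qquad\text{imply}\qquad\EE(x,\rho r)\le\rho^\alpha\eps .
\]
\end{lemma}

\begin{proof}
Take $x=0$, $r=1$, and a sequence with $\eps_j\to0$, $\operatorname{osc}a_j=o(\eps_j)$, and $A_j:=a_j(0)\to A$. After a rotation,
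\[
\|w_j-h_j\|_{B_1}\le2\eps_j,\qquad h_j=\frac{(y_n-s_j)_+^2}{2A_j^{nn}} .
\]
Since $w_j(0)=0$, nondegeneracy gives $|s_j|\le C\sqrt{\eps_j}$. Likewise, in $B_{3/4}$ both functions vanish where $y_n\le-C\sqrt{\eps_j}$, and both are positive where $y_n\ge C\sqrt{\eps_j}$.

Let $v_j=(w_j-h_j)/\eps_j$. Then $L_jv_j\ge-o(1)$ on $\{v_j>0\}$, and $L_jv_j\le o(1)$ on $\{v_j<0\}$. Take the half-ball of radius $2/3$ above $-C\sqrt{\eps_j}\,e_n$. In it, the maximum principle bounds $|v_j|$ by the solution of $L_ju=-1$ with fixed nonnegative data, equal to $2$ on the curved side and to $0$ on the flat side within radius $3/5$. By (E2), the $v_j$ are uniformly small near $B_{1/2}\cap\{y_n=0\}$.

Also $L_jv_j=o(1)$ where $y_n\ge C\sqrt{\eps_j}$. So a subsequence converges uniformly on $B_{1/2}$ to a function $v$ which vanishes for $y_n\le0$ and solves $A:D^2v=0$ for $y_n>0$. By boundary regularity,
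\[
v=(y_n)_+(b_0+b\cdot y)/A^{nn}+O(|y|^3),\qquad Ae_n\cdot b=0,
\]
with universal bounds. The function
\[
h_j':=\frac{\big(y_n-s_j+\eps_j(b_0+b\cdot y)\big)_+^2}{2A_j(e_n+\eps_jb)\cdot(e_n+\eps_jb)}
\]
is a competitor, and $(h'_j-h_j)/\eps_j$ converges uniformly to the first term of this expansion. Hence $\EE(0,\rho)\le(C\rho+o(1))\eps_j$. It suffices to fix $\rho$ with $C\rho<\rho^\alpha$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{holder}(a)]
Let $w,x,t$ be as in Definition \ref{CA}, and let $\delta$ be small. For small $\tau$, Theorem \ref{flat} shows that $w$ is $\delta$-flat at $(x,r_1)$, where $r_1$ is a fixed multiple of $t$. As $\delta,\tau\to0$, the rescalings at $(x,r_1)$ approach functions $\ell_+^2$, by compactness and uniqueness in the Cauchy problem for constant coefficients. So we can fix $\delta$ and $\tau$ to have $\EE(y,r_1/4)\le\eps_0$ for all $y\in FB(w)\cap B_{r_1/4}(x)$. After decreasing $\tau$, Lemma \ref{iof} can be iterated. For these $y$ it gives
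\[
\EE(y,r)\le\mu(r):=C(r/t)^\alpha .
\]

We need only consider radii where $\mu(r)$ is small. Let $\ell_{y,r}$ be a competitor with error at most $2\mu(r)$. As in the last proof, $|\ell_{y,r}(y)|\le Cr\sqrt{\mu(r)}$. So $\ell_{y,r}\ge cr$ on a ball of radius $cr$ in $B_r(y)$. Therefore, for affine $\ell$,
\[
\|\ell_+^2-(\ell_{y,r})_+^2\|_{B_r(y)}\le C\mu(r)r^2
\quad\text{implies}\quad\|\ell-\ell_{y,r}\|_{B_r(y)}\le C\mu(r)r .
\]
Apply this with $\ell=\ell_{y,2r}$ and sum over smaller dyadic radii. Since $\ell_{y,r}(y)\to0$, we get $|\ell_{y,r}(y)|\le C\mu(r)r$. Next apply it at $x$ with $\ell=\ell_{y,2r}$, where $y\in FB(w)\cap B_r(x)$. We get $|\ell_{x,r}(y)|\le C\mu(r)r$.

Thus $FB(w)\cap B_r(x)$ lies in a strip of width $C\mu(r)r$. By closeness to $(\ell_{x,r})_+^2$ and nondegeneracy, $w$ is positive on one side of the strip and zero on the other. So $w$ is $C\mu(r)$-flat at $(x,r)$.
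\end{proof}

For the converse we need a stable, linear version of Theorem \ref{rigid}.

\begin{lemma}[Linear Rigidity]\label{tensor}
There are $c_1>0$, $m$ and $C$, depending on $n$, with the following property. Let $\phi$ be a continuous symmetric matrix field on $B_1$. Suppose that for every hyperplane $H$, with unit normal $\nu$, the function $\phi\nu\cdot\nu$ is within $\delta$ of a member of $\PP$ on $H\cap B_1$. Then $\phi$ is within $C\delta$, on $B_{c_1}$, of a polynomial of degree less than $m$.
\end{lemma}

\begin{proof}
The hypothesis gives $|\Delta_p^3(\phi\nu\cdot\nu)|\le8\delta$ for $p\perp\nu$. Let $N=n(n+1)/2$. It suffices to approximate $f=\phi\nu\cdot\nu$ for each of $N$ fixed vectors $\nu$. Choose $\nu_1,\dots,\nu_N$, none parallel to $\nu$, such that the $\nu_k\otimes\nu_k$ span the symmetric matrices. Then $f$ is a fixed linear combination of the $\phi\nu_k\cdot\nu_k$.

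Given $h\in\R^n$, write $h=h_k+p_k$ with $h_k\perp\nu_k$, $p_k\perp\nu$, and $|h_k|+|p_k|\le C|h|$. Put $X=\prod_k\Delta_{h_k}^3$. Then
\[
|Xf|\le C\delta,\qquad|\Delta_{p_k}^3f|\le C\delta .
\]
For each $k$ we have $\Delta_h=(1+\Delta_{p_k})\Delta_{h_k}+\Delta_{p_k}$. Cubing these identities and multiplying them gives
\[
\Delta_h^{3N}=R_0X+\sum_{k=1}^NR_k\Delta_{p_k},
\]
where the $R_k$ are fixed polynomials in these commuting differences. In the $(2N+1)$-st power of the right side, every term contains $X$ or some $\Delta_{p_k}^3$. So with $m=3N(2N+1)$ we have $|\Delta_h^mf(y)|\le C\delta$ for $|y|,|h|\le2c_1$, if $c_1$ is small. Now apply Theorem \ref{whit}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{holder}(b)]
Let $x_0\in U'$ and use the coordinates of Lemma \ref{unif}, with $\theta(r)\le Cr^\alpha$. We already know that $\omega(x,r)\to0$ uniformly on $B_{1/4}$. We will prove
\begin{equation}\label{goal}
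\omega(x,r)\le Cr^\alpha\qquad\text{for }x\in B_{1/8}\text{ and small }r .
\end{equation}
This is enough. Indeed, by Lemma \ref{omega}(d) and summation over dyadic radii, the minimizing matrices converge at the rate $r^\alpha$ to a $C^\alpha$ field $A(x)$. By Lemma \ref{omega}(c) and (d), $A(x)=a(x)$ at Lebesgue points.

Let $\rho$ be a small constant, to be chosen in terms of $n,\lambda,\alpha$. Fix $x\in B_{1/8}$ and rescale at $(x,R)$, where $R$ is small and independent of $x$. Apart from those multiplying $R^\alpha$, the constants in Steps 1 to 4 are universal.

\emph{Step 1: Approximate solutions which vanish on a hyperplane.} We claim that for small $R$ the following holds. For every $r\le1$ and every hyperplane $H$ meeting $B_r$, there is a function $Q$ such that, for all $s\in[r,1]$,
\begin{align}
\|Q-S_{B_s}(Q,1)\|_{B_s}&\le\rho^9s^{2+\alpha},\label{Q1}\\
\|Q\|_{H\cap B_s}&\le\rho^9s^{2+\alpha},\label{Q2}\\
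\|Q-c_sd_H^2\|_{B_s}&\le\rho^9s^2\qquad\text{for some }c_s\in[c,C].\label{Q3}
\end{align}

Let $\nu$ be normal to $H$ and take $z\in H\cap B_r$. Lemma \ref{degree}(b) gives members $w^\pm$ which are $C(Rr)^\alpha$-flat at $(z,r)$ with normals $\pm\nu$. Summing the changes of normal over larger dyadic radii, we see that they are $C(Rs)^\alpha$-flat at $(z,8s)$ with the same normals. Put $Q=w^++w^-$, and let $b=CR^\alpha s^{1+\alpha}$ be the half-width of the strip at that scale. Quadratic growth gives $0\le Q\le C(d_H+b)^2$ on $B_{2s}$, which implies \eqref{Q2}.

Approximate $w^\pm$ on $B_{3s}$ by solutions $w_k^\pm$ for smooth operators $L_k$. For large $k$,
\[
|L_k(w_k^++w_k^-)-1|\le\chi_{\{d_H\le2b\}}\qquad\text{in }B_{2s}.
\]
As a barrier, take a concave function of $y\cdot\nu$ with second derivative $-\lambda^{-1}\chi_{\{d_H\le2b\}}$. It can be chosen between $0$ and $Cbs$ on $B_{2s}$. Hence $\|Q-S_B(Q,1)\|_B\le Cbs$ for $B=B_s$ and for $B=B_{2s}$. This gives \eqref{Q1}.

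Finally, rescale $B_s$ to $B_1$ and let $R\to0$. Any limit of the functions $Q$ solves a constant coefficient equation $A:D^2Q=1$ in $B_2$, and satisfies $0\le Q\le Cd_H^2$ for a hyperplane $H$ meeting $\overline{B_1}$. By uniqueness in the Cauchy problem it equals $d_H^2/(2A\nu\cdot\nu)$. This gives \eqref{Q3}.

By decreasing $R$ we may also assume $\omega(0,1)\le\rho^9$ and the following statement.
\begin{itemize}
\item[$(*)$] If $s\le1$ and $Lu$ is constant in $B_s$, then there is a $q\in\PP$ with $s^2|D^2q|\le C\|u\|_{B_s}$ and $\|u-q\|_{B_{\rho s}}\le C\rho^3\|u\|_{B_s}$.
\end{itemize}
For constant coefficients $(*)$ is Taylor's theorem. It extends by compactness when $\omega(0,s)$ is small, since (E4) bounds the constant $Lu$.

\emph{Step 2: The inductive statement.} As in \cite{AL,C3}, we carry a space of solutions resembling $\PP$ down through the scales. Let $A$ attain $\omega(0,1)$, and set
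\[
T_0q:=S_{B_1}(q,A:D^2q),\qquad\mathcal W:=T_0\PP .
\]
Each $P\in\mathcal W$ has $LP$ constant. The map $T_0$ fixes affine functions, so $\|T_0q-q\|_{B_1}\le C\rho^9|D^2q|$. Put $s_k=\rho^k$ and $\mu_k=\rho^3s_k^\alpha$. We will construct linear surjections $T_k:\PP\to\mathcal W$ which fix affine functions and satisfy
\begin{equation}\label{Tk}
\|T_kq-q\|_{B_{s_k}}\le\mu_ks_k^2|D^2q| .
\end{equation}
This holds for $k=0$. Suppose that $T_0,\dots,T_k$ have been found.

\emph{Step 3: $Q$ is close to $\mathcal W$.} Let $H$ meet $B_{s_k}$, and take $Q$ from Step 1 with $r=s_k$. We claim that for $j\le k$ there is a $P_j\in\mathcal W$ with
\begin{equation}\label{Pj}
\|Q-P_j\|_{B_{s_j}}\le\rho^6s_j^{2+\alpha}.
\end{equation}
For $j=0$, apply $T_0$ to the polynomial in \eqref{Q3} with $s=1$. Given $P_j$ with $j<k$, let $u=S_{B_{s_j}}(Q,1)-P_j$. Then $\|u\|_{B_{s_j}}\le2\rho^6s_j^{2+\alpha}$. Take $q$ from $(*)$ and set $P_{j+1}=P_j+T_jq$. We have
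\[
Q-P_{j+1}=\big(Q-S_{B_{s_j}}(Q,1)\big)+(u-q)+(q-T_jq).
\]
By \eqref{Q1}, $(*)$ and \eqref{Tk}, each term is at most $C\rho^9s_j^{2+\alpha}$ on $B_{s_{j+1}}$. This gives \eqref{Pj} for $j+1$, provided $C\rho^{1-\alpha}\le1$.

\emph{Step 4: The improvement.} Rescale $B_{s_k}$ to $B_1$. Since $T_k$ fixes affine functions, we can write
\[
T_kq=q+\phi:D^2q,\qquad\|\phi\|_{B_1}\le C\mu_k ,
\]
for a symmetric matrix field $\phi$. Let $H$ meet $B_1$, and write the function $P_k$ of Step 3 as $T_kq$. In these coordinates \eqref{Pj} and \eqref{Q2} give
\[
\|Q-T_kq\|_{B_1}\le\rho^3\mu_k,\qquad\|Q\|_{H\cap B_1}\le\rho^3\mu_k .
\]
With $\bar c=c_{s_k}$, \eqref{Q3} gives $\|q-\bar c\,d_H^2\|_{B_1}\le C\rho^3(1+|D^2q|)$. Hence $|D^2q-2\bar c\,\nu\otimes\nu|\le C\rho^3$. Therefore
\[
|q+2\bar c\,\phi\nu\cdot\nu|\le C\rho^3\mu_k\qquad\text{on }H\cap B_1 .
\]

This is the hypothesis of Lemma \ref{tensor} with $\delta=C\rho^3\mu_k$. The polynomial given by that lemma has coefficients of size at most $C\mu_k$. So its part $p$ of degree at most two satisfies
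\[
\|\phi-p\|_{B_\rho}\le C\rho^3\mu_k,\qquad|D^2p|\le C\mu_k .
\]
Define $J:\PP\to\PP$ by $Jq=q+p:D^2q$. This map fixes affine functions, and $|D^2(Jq)-D^2q|\le\frac12|D^2q|$. So it is invertible, and $T_{k+1}:=T_kJ^{-1}$ satisfies
\[
\|T_{k+1}q-q\|_{B_\rho}\le C\rho^3\mu_k|D^2q|\le\rho^{2+\alpha}\mu_k|D^2q|
\]
if $C\rho^{1-\alpha}\le1$. We fix $\rho$ accordingly. Scaling back gives \eqref{Tk} for $k+1$.

\emph{Step 5: Conclusion.} The constant $L(T_kq)$ is linear in $q$ and vanishes on affine functions. So it equals $A_k:D^2q$ for some matrix $A_k$. By \eqref{Tk} and the maximum principle, $\omega(0,s;A_k)\le C\rho^{-2}\mu_k$ for $s_{k+1}\le s\le s_k$. This proves \eqref{goal}.
\end{proof}

\section{Two Counter-Examples}

The first example rests on the ``smooth sets'' of Kahane \cite{K} and Hungerford; see \cite{NS}. We give a short construction of such a set, with the estimate we need.

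\begin{proof}[Proof of Theorem \ref{examples}(a)]
Let $\eps_k=(k+2)^{-1/2}$ and $f_0=1/2$. Define smooth $1$-periodic functions $f_k:\R\to(0,1)$ by
\[
g_k=f_k(1-f_k),\qquad d_k(s)=\eps_kg_k(s)\cos(2\pi N_ks),\qquad f_{k+1}=f_k+d_k .
\]
Given $f_k$, let $m_k=\min_{j\le k}\min g_j>0$. Choose $r_k\le r_{k-1}/2$, where $r_{-1}=1$, so that $f_k$ oscillates by at most $\eps_k$ on intervals of length $2r_k$. Then take the integer $N_k$ so large that
\[
\Big|\int_Id_k\Big|\le2^{-k-2}m_kr_k,\qquad
\Big|\int_0^1d_kd_j\Big|\le4^{-k},\qquad
\int_0^1d_k^2\ge\frac{\eps_k^2}3\int_0^1g_k^2 ,
\]
for all intervals $I$ of length at most one and all $j<k$.

The $f_k$ are bounded, so the second condition gives $\sum\int d_k^2<\infty$ and the convergence of $f_k$ in $L^2(0,1)$. Since $\sum\eps_k^2=\infty$, the third gives $\liminf\int g_k^2=0$. The limit is therefore the characteristic function of a set $Y$.

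If $|I|=r_k$, the first condition gives $|\int_I(\chi_Y-f_k)|\le m_kr_k/2$. Since $m_k\le f_k\le1-m_k$, both $Y$ and its complement have positive measure in every interval. If $r_{k+1}\le r\le r_k$ and $|s-x_1|\le r$, it also gives
\begin{equation}\label{prim}
|F(s)|\le(2\eps_k+2^{-k})\,r,\qquad\text{where }F(s):=\int_{x_1}^s\big(\chi_Y-f_k(x_1)\big).
\end{equation}

Let $a(y)=(1+\chi_Y(y_1))^{-1}I$. Every ball contains density points of both $\{a=I\}$ and $\{a=I/2\}$. By continuity it contains arbitrarily small balls which these two sets divide equally. So $a$ is not in VMO on any ball.

The equation $Lu=c$ means $\Delta u=c(1+\chi_Y(y_1))$. On $B_r(x)$, take $A=(1+f_k(x_1))^{-1}I$. Then
\[
\Delta(u_q-q)=\frac{\Delta q}{1+f_k(x_1)}\,D_1F(y_1).
\]
By (E1) and \eqref{prim}, $\omega(x,r)\le C(\eps_k+2^{-k})$ for all $x$. So $L\in\mathrm{VPO}(\R^n)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{examples}(b)]
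In the plane, let $a$ have eigenvalue $1$ in the radial direction and $9$ in the angular direction. In polar coordinates $(e^\sigma,\vartheta)$,
\[
L=D_i(a^{ij}D_j)=e^{-2\sigma}(\partial_\sigma^2+9\partial_\vartheta^2).
\]
This operator is invariant under dilations and does not have constant coefficients. So $\omega(0,r)$ is a positive constant, and $U'=\R^2\setminus\{0\}$.

We claim that every entire solution $w$ with a zero is radial. Let $v$ be the difference between $w$ and one of its rotations. Then $vLv\ge0$, and $v$ has mean zero on every circle centered at the origin. By Wirtinger's inequality, $I(\sigma):=\int v^2\,d\vartheta$ satisfies
\[
I''\ge18\int v_\vartheta^2\,d\vartheta\ge18I .
\]
Quadratic growth gives $I\le C(1+e^{4\sigma})$. Since $\sqrt{18}>4$, comparison with small multiples of $\cosh(\sqrt{18}\,\sigma)$ gives $I=0$. This proves the claim. By Lemma \ref{stab}(a), if $w\not\equiv0$ then its zero set is the origin or a closed disk centered there.

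Suppose the alternative fails for some $\eps$, which we may take to be at most $1/4$. Take counter-examples $(w_j,x_j,t_j)$ with $\tau_j\to0$, and rescale at $(x_j,t_j)$. The new operators are translates of $L$, with centers $p_j$. Let $M,\rho,\eta$ be given by Theorem \ref{flat} with $C_n\delta=\eps$.

If $|p_j|\to\infty$ along a subsequence, then $\omega(0,s)\le\eta$ for $s\le M$ and large $j$. Theorem \ref{flat} then gives a contradiction.

Otherwise we may assume $p_j\to p$, and that $w_j$ converges to an entire solution $w$ for the operator centered at $p$. We have $0\in FB(w)$ and $\Theta_w(0,1)\ge\eps$. So $\Lambda(w)$ is a disk centered at $p$, of radius $|p|>0$. The coefficients are then uniformly continuous near $0$. Hence there is a small $t>0$ such that, for all large $j$, $\Theta_{w_j}(0,t)\ge1/4$ and $\omega(0,s)\le\eta$ for $s\le Mt$. Theorem \ref{flat} gives $|\Theta_{w_j}(0,r)-\frac12|\le\eps$ for all $r\le\rho t$. This is a contradiction once $\tau_j\le\rho t$.
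\end{proof}

\end{document}
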